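\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\dt}{\partial_t}
\newcommand{\les}{\lesssim}
\newcommand{\wt}{\widetilde}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Random data for defocusing NLW on $\T^2$]
{Almost sure global well-posedness of defocusing wave equations on $\T^2$
with an arbitrary power or exponential nonlinearity}
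\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the defocusing nonlinear wave equation (NLW) on $\T^2$ with random
initial data of infinite energy. For the nonlinearity $|u|^{p-1}u$, the known
probabilistic energy estimate needs regularity $s>\frac{p-3}{p-1}$. In two
dimensions this is the scaling-critical exponent, and it tends to $1$ as
$p\to\infty$. We show that there is a threshold below $1$ which does not depend
on the nonlinearity.
(i) For random Fourier series with a power-law envelope of regularity
$s>\frac23$, we prove almost sure global well-posedness for every power $p>2$
and for the sinh-Gordon equation.
(ii) We prove that the nonlinear part of the solution grows at most polynomially
in the energy space, with an exponent depending only on $s$.
No invariant measure is used. The main ingredient is an entropy inequality,
which limits the energy that the solution can draw from each frequency block of
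the random linear wave.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
The subject of this paper is the long time behavior of real-valued solutions to
the defocusing nonlinear wave equation on $\T^2=(\R/2\pi\Z)^2$:
\begin{equation}\label{NLW0}
\begin{cases}
\dt^2u-\Delta u+|u|^{p-1}u=0\\
(u,\dt u)|_{t=0}=(u_0,u_1)\in H^s(\T^2)\times H^{s-1}(\T^2),
\end{cases}
\end{equation}
when the initial data are random and $s<1$.

On $\R^2$, the equation is preserved by
$u\mapsto \mu^{\frac{2}{p-1}}u(\mu t,\mu x)$. The corresponding critical Sobolev
index is
\[
s_{\rm crit}=1-\frac{2}{p-1}=\frac{p-3}{p-1}.
\]
Every power is thus energy-subcritical, and conservation of energy gives global
solutions when $s=1$. For $0<s<s_{\rm crit}$, on the other hand, the problem is
ill-posed \cite{CCT}. After the work of Bourgain \cite{Bo} and Burq-Tzvetkov
\cite{BT1}, it is well understood that randomizing the data restores local
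existence in this regime. Extending the random solutions to all times is much
harder. We recall the two main ways of doing so.

The first one relies on an invariant Gibbs measure. On $\T^2$, it was carried out
by Oh-Thomann \cite{OT} for the Wick ordered equation with any odd power. See
Forlano-Zine \cite{FZ} for the hyperbolic sinh-Gordon model. This method is
insensitive to the size of $p$, but it is tied to one particular law, whose
samples lie just outside $L^2(\T^2)$. It gives no information on data of positive
regularity.

The second one is to write $u=z+v$, where $z$ is the random linear solution, and
to estimate the energy of $v$. Burq-Tzvetkov \cite{BT2} treated in this way the
cubic equation on $\T^3$ for $s\ge0$. See also Pocovnicu \cite{Po}, and
Gubinelli-Koch-Oh-Tolomeo \cite{GKOT} for the stochastic cubic equation on $\T^2$.
For $p>3$, the direct Gronwall argument fails. Oh-Pocovnicu \cite{OP} overcame
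this for the quintic equation on $\R^3$, $s>\frac12$, by integrating by parts in
time. Their idea was taken up by L\"uhrmann-Mendelson \cite{LM}, Sun-Xia
\cite{SX}, and Latocca \cite{La}. It leads to the condition
\begin{equation}\label{old}
s>\frac{p-3}{p-1},
\end{equation}
with the endpoint included for $p<5$ in \cite{La}. These papers are set in three
dimensions. The exponent in \eqref{old}, however, comes from interpolating between
$H^1$ and $L^{p+1}$, and so it is the same in every dimension.

On $\T^2$, the condition \eqref{old} is exactly $s>s_{\rm crit}$. Hence the method
does not reach any supercritical regularity, and its range shrinks to nothing as
$p\to\infty$. This raises two questions. Is \eqref{NLW0} with a large power almost
surely globally well-posed at some positive regularity below $s_{\rm crit}$? If
so, can this regularity be chosen independently of $p$? To our knowledge, both
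were open. We answer them affirmatively.

\subsection{Nonlinearities and randomization}
We work with the more general equation
\begin{equation}\label{NLW}
\dt^2u+(1-\Delta)u+G'(u)=0 .
\end{equation}
Here $G\in C^3(\R)$ and $G\geq 1$. We assume that, for some $A\geq1$,
\begin{align}
|G'|+|G''|+|G'''|&\le A\,G, \label{G1}\\
G(b)&\le A\big(G(a)+G(c)\big)\qquad\text{whenever } a\le b\le c. \label{G2}
\end{align}
The choice $G(u)=C+\frac{1}{p+1}|u|^{p+1}-\frac12u^2$, with $p>2$ and $C$ large,
gives \eqref{NLW0}. The choice $G(u)=\cosh u-\frac12u^2$ gives the sinh-Gordon
equation
\begin{equation}\label{sinh}
\dt^2u-\Delta u+\sinh u=0 .
\end{equation}

Let $\{e_n\}_{n\in\Z^2}$ be the real Fourier basis of $L^2(\T^2)$. That is, $e_0$
is constant, and $e_n,e_{-n}$ are the normalized functions $\cos (n\cdot x)$ and
$\sin (n\cdot x)$. Let $\{g_{n,j}\}_{n\in\Z^2,\,j=0,1}$ be independent real random
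variables on $(\Omega,\mathcal F,P)$ such that, for some $c>0$,
\begin{equation}\label{subG}
\EE\big[e^{\gamma g_{n,j}}\big]\le e^{c\gamma^2}\qquad\text{for all }\gamma\in\R .
\end{equation}
This covers the standard Gaussian and Bernoulli laws. Following \cite{BT1,BT2}, we
take as initial data
\begin{equation}\label{data}
Z=(u_0^\omega,u_1^\omega)=\Big(\sum_{n\in\Z^2}a_ng_{n,0}\,e_n,\
\sum_{n\in\Z^2}b_ng_{n,1}\,e_n\Big),
\end{equation}
where the real coefficients satisfy, for some $K>0$,
\begin{equation}\label{env}
\jb{n}|a_n|+|b_n|\le K\jb{n}^{-s}.
\end{equation}
Almost surely, $Z\in H^\sigma\times H^{\sigma-1}$ for all $\sigma<s$. In the model
case of Gaussian variables with $a_n=\jb{n}^{-1-s}$ and $b_n=\jb{n}^{-s}$, we have
$Z\notin H^s\times H^{s-1}$ almost surely.

\subsection{Main results}
Let $\HH=H^1(\T^2)\times L^2(\T^2)$, and let $S(t)$ be the group that solves
$\dt^2z+(1-\Delta)z=0$, acting on pairs $(z,\dt z)$. We write $\Pi_{\le M}$ for the
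projection onto the frequencies $|n|\le M$.

\begin{theorem}[Almost sure global well-posedness]\label{THM}
Suppose that $G$ satisfies \eqref{G1} and \eqref{G2}. Let $\frac23<s<1$, and let
$Z$ be as in \eqref{subG}--\eqref{env}. Then, almost surely, \eqref{NLW} has a
unique global solution $u$ with initial data $Z$ in the class
\[
(u,\dt u)=S(t)Z+V(t),\qquad V\in C(\R;\HH).
\]
Moreover, the following statements hold almost surely.
\begin{itemize}
\item[\textup{(i)}] The nonlinear parts of the smooth solutions with data
$\Pi_{\le M}Z$ converge to $V$ in $C([-T,T];\HH)$ for every $T>0$, as $M\to\infty$
through dyadic numbers.
\item[\textup{(ii)}] There is $C(\omega)<\infty$ such that
$\|V(t)\|_{\HH}\le C(\omega)\jb{t}^{\frac{10}{3s-2}}$ for all $t\in\R$.
\end{itemize}
\end{theorem}

Since \eqref{env} becomes weaker as $s$ decreases, the restriction $s<1$ is
harmless. In particular, we obtain the following answer to the questions above.

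\begin{corollary}\label{COR}
Let $s>\frac23$. Then \eqref{NLW0}, for every $p>2$, and the sinh-Gordon equation
\eqref{sinh} are almost surely globally well-posed with respect to the data
\eqref{data}. For each $p>7$, this includes the supercritical range
$\frac23<s<s_{\rm crit}$.
\end{corollary}

Let us describe the proof. As in \cite{Mc,Bo,BT2}, we split $u=z+v$. As in
\cite{OP,SX}, it is enough to bound the energy of $v$ for truncated data, uniformly
in the truncation. Let $z_N$ be the part of $z$ at frequency $N$. Its contribution
to this energy is
\begin{equation}\label{pump}
\int_0^t\int_{\T^2}G'(u)\,\dt z_N\,dx\,dt'.
\end{equation}
If the energy is at most $E$, then H\"older's inequality bounds \eqref{pump} by
about $N^{1-s}E$. For steep $G$, the interpolation behind \eqref{old} gains almost
nothing over this. The integral \eqref{pump} can only be that large if $G'(u)$ is
strongly correlated with $z_N$. We show that this is unlikely, and we bound
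\eqref{pump} from above by a negative power of $N$ times $E$
(Proposition \ref{PROP:key}). The argument has two parts.

First, the set where $G(u)$ is very large is essentially contained in a small
number of space-time cells of size $N^{-1}$. We do not control the solution in
these cells. However, the waves that they emit at frequencies $\les N$ can be
described by far fewer parameters than the $N^2$ random coefficients of $z_N$. We
therefore condition on these parameters.

Second, we observe a linear combination of $z_N$ and $v$ through an artificial
Gaussian noise, and we follow the entropy of this observation in time. A large
positive value of \eqref{pump} would force the entropy to drop. The rate of this
drop is computed by comparing two solutions that produce the same observation.
Their low frequencies differ by no more than the size of the noise. This replaces
$G'(u)$ in \eqref{pump} by a small difference of two such terms, with no need for
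any stability estimate along the flow.

\begin{remark}
The entropy argument combines several classical ideas from other fields. That the
work extracted from a heat bath is limited by the information acquired about it is
a principle of thermodynamics; see Sagawa-Ueda \cite{SU}. Bounds on correlations in
terms of information appear in Xu-Raginsky \cite{XR}. Differentiating the entropy
of a Gaussian convolution goes back to de Bruijn and Stam \cite{St}. We also use
Tweedie's formula \cite{Ef} and the symmetry between conditionally independent
copies known as the Nishimori identity \cite{Ni}. What we need is proved in
Lemma \ref{LEM:ent}.
\end{remark}

\begin{remark}
We do not claim that $\frac23$ is optimal, and we do not reach the full range
$s>0$. For $p\le7$, the condition \eqref{old} is at least as good as ours. Note
also that \cite{SX,La} randomize an arbitrary element of $H^s\times H^{s-1}$,
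whereas we need the pointwise bound \eqref{env}. It ensures that $z_N$ is spread
over about $N^2$ independent modes.
\end{remark}

Section \ref{SEC:2} contains the probabilistic tools, including the entropy
inequality. In Section \ref{SEC:3}, we review the local theory and state the key
proposition. Section \ref{SEC:4} deals with the large values of $G(u)$, and
Section \ref{SEC:5} proves the key proposition. Theorem \ref{THM} is deduced in
Section \ref{SEC:6}.

Since $(u_0^\omega,-u_1^\omega)$ satisfies the same hypotheses as $Z$, we only
consider $t\geq0$. Throughout, $\frac23<s<1$ and
\begin{equation}\label{eps}
\eps:=\frac{3s-2}{10}\in\Big(0,\frac1{10}\Big).
\end{equation}
The letters $M,N,N',N_0$ denote dyadic numbers. Implicit constants, and the meaning
of ``$N$ large'', may depend on $s$, $K$, $c$, and $G$. They never depend on the
parameters $M$ and $E$ below.

\section{Probabilistic lemmata}\label{SEC:2}

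We equip $\HH$ with the norm
$\|f\|_\HH^2=\|\jb{\nabla}f_0\|_{L^2}^2+\|f_1\|_{L^2}^2$ and the inner product
$\jb{\cdot,\cdot}$. We write $[f]_0=f_0$ and $[f]_1=f_1$ for the two components.
The group $S(t)$ is orthogonal on $\HH$, and the vectors
\[
\mathbf e_{n,0}=(\jb{n}^{-1}e_n,0),\qquad \mathbf e_{n,1}=(0,e_n)
\]
form an orthonormal basis. Set $\Pi_1=\Pi_{\le1}$ and
$\Pi_N=\Pi_{\le N}-\Pi_{\le N/2}$ for $N\geq2$. Let
\[
Z_N=\Pi_NZ\qquad\text{and}\qquad z_N(t)=[S(t)Z_N]_0 .
\]
The blocks $Z_N$ are independent. By \eqref{env}, the coordinate of $Z_N$ along
$\mathbf e_{n,j}$ is $g_{n,j}$ times a constant of size $O(N^{-s})$.

For $f\in\Pi_N\HH$, $T\geq1$, and $\varphi(t)=[S(t)f]_0$, define
\[
|f|_{N,T}=\sup_{|t|\le T}\Big(\|\varphi(t)\|_{L^\infty}
+N^{-1}\|\nabla_{t,x}\varphi(t)\|_{L^\infty}\Big).
\]
Note that $\dt\varphi=[S(t)f]_1$. We begin with a form of the usual probabilistic
Strichartz estimate; compare \cite{BT1,OP}.

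\begin{lemma}\label{LEM:Str}
Let $\zeta=\sum c_{n,j}g_{n,j}\mathbf e_{n,j}\in\Pi_N\HH$, where $|c_{n,j}|\le1$ and
the $g_{n,j}$ are independent and satisfy \eqref{subG}. Then
$\EE|\zeta|_{N,T}^q\les_q TN^3$ for all finite $q\geq4$.
\end{lemma}

\begin{proof}
Let $\varphi=[S(t)\zeta]_0$ and $|\alpha|\le2$. At each point $(t,x)$, the quantity
$N^{-|\alpha|}\partial_{t,x}^\alpha\varphi$ is a combination of $O(N^2)$ of the
variables $g_{n,j}$, with coefficients $O(N^{-1})$. By \eqref{subG}, its $q$th
moment is bounded. Sobolev's inequality on space-time cubes of side $N^{-1}$ gives
\[
|\zeta|_{N,T}^q\les_q N^3\sum_{|\alpha|\le2}
\big\|N^{-|\alpha|}\partial_{t,x}^\alpha\varphi\big\|_{L^q([-T-1,T+1]\times\T^2)}^q .
\]
Taking the expectation proves the claim.
\end{proof}

Define the event
\[
\Omega_N=\big\{|Z_{N'}|_{N',N^\eps}\le N^{\eps}(N')^{\eps-s}
\text{ for all }N'\big\}.
\]
Lemma \ref{LEM:Str} with $q$ large and Markov's inequality yield
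\begin{equation}\label{ON}
P(\Omega_N^c)\les N^{-10}.
\end{equation}
By the Borel-Cantelli lemma, $\sum_Nz_N$ almost surely converges uniformly on
bounded time intervals. On $\Omega_N$, we have
\begin{equation}\label{zN}
\|z_N(t)\|_{L^\infty}+N^{-1}\|\dt z_N(t)\|_{L^\infty}+N^{-1}\|Z_N\|_\HH
\les N^{2\eps-s}
\end{equation}
for $|t|\le N^\eps$. Also on $\Omega_N$, any partial sum $z$ of the series
$\sum_{N'}z_{N'}$ satisfies
\begin{equation}\label{osc}
|z(t,x)-z(t',x')|\les\sum_{N'}\min\Big(1,\frac{N'}{N}\Big)N^\eps(N')^{\eps-s}
\les N^{2\eps-s}
\end{equation}
whenever $|t|,|t'|\le N^\eps$ and $|t-t'|+|x-x'|\les N^{-1}$.

The next lemma lets us complete $Z_N$ to a standard Gaussian vector. It is the
elementary one-dimensional case of the subgaussian comparison theorem; see
\cite{vH} for the general result.

\begin{lemma}\label{LEM:dom}
There is $\kappa\sim N^{-s}$ with the following property. On an extension of the
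probability space, there is a standard Gaussian vector $\xi$ in $\Pi_{\le8N}\HH$
such that $(Z_N,\xi)$ is independent of $(Z_{N'})_{N'\neq N}$ and
\[
\EE[\,\xi\mid Z\,]=\kappa^{-1}Z_N .
\]
\end{lemma}

\begin{proof}
Let $g$ satisfy \eqref{subG}, and let $\gamma$ be a standard Gaussian variable.
Then $g$ is centered and $P(\pm g>a)\le e^{-a^2/4c}$ for $a\geq0$. Hence, if
$\kappa_0=\kappa_0(c)$ is large, we have
\[
\EE(\pm g-a)_+\le\sqrt{\pi c}\,e^{-\frac{a^2}{4c}}
\le\kappa_0P\Big(\gamma\ge\frac a{\kappa_0}+1\Big)\le\EE(\kappa_0\gamma-a)_+
\]
for all $a\geq0$. Since $(x+a)_+=x+a+(-x-a)_+$, the inequality
$\EE(g-a)_+\le\EE(\kappa_0\gamma-a)_+$ extends to all $a\in\R$. Thus
$\EE\phi(g)\le\EE\phi(\kappa_0\gamma)$ for all convex $\phi$. By Strassen's theorem
\cite{Str}, this is equivalent to the existence of a coupling with
$\EE[\kappa_0\gamma\mid g]=g$.

The coordinates of $Z_N$, divided by a suitable constant multiple of $N^{-s}$,
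satisfy \eqref{subG}. We couple each of them in this way, independently of the
others. For the remaining coordinates of $\xi$, we take independent standard
Gaussian variables.
\end{proof}

We now come to the entropy inequality. Given an event $B$ of positive probability,
we write $P_B=P(\,\cdot\mid B)$ and $\EE_B$ for the associated expectation.

\begin{lemma}[Entropy inequality]\label{LEM:ent}
Let $\xi$ be a standard Gaussian vector in a finite dimensional Euclidean space
$X$, and let $P(B)>0$. Let $y:[0,\tau]\to X$ be a random $C^1$ path such that
$y(0)=0$ and $|\dot y|$ is bounded by a deterministic constant. Let $\eta$ be a
standard Gaussian vector independent of $(\xi,y,\mathbf 1_B)$, and set
\[
W_t=\xi+y(t)+\eta .
\]
For each $t$, let $(\wt\xi,\wt y,\wt\eta)$ be a conditionally independent copy of
$(\xi,y,\eta)$ given $W_t$, under $P_B$. Then, for every deterministic $d\in X$,
\begin{equation}\label{ent}
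\begin{split}
&\EE_B\Big[\tfrac12\jb{\xi,y(\tau)+d}+\tfrac14|y(\tau)+d|^2\Big]\\
&\qquad\ge-\log\frac1{P(B)}
+\int_0^\tau\EE_B\big\langle\dot y(t)-\dot{\wt y}(t),\wt\eta\big\rangle\,dt .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi$ be the standard Gaussian density. Under $P_B$, the vector $W_t$ has
density $\rho_t(w)=\EE_B\,\phi(w-\xi-y(t))$. Let $H(t)=-\int\rho_t\log\rho_t$.
Differentiating under the expectation, we find
\[
\dt\rho_t=-\operatorname{div}\big(\rho_t\,\EE_B[\dot y(t)\mid W_t=w]\big),
\qquad
\nabla\log\rho_t(w)=-\EE_B[\eta\mid W_t=w].
\]
The vector $\xi+y(t)$ has Gaussian tails. Therefore $\rho_t$, the current in the
first formula, and their first derivatives have Gaussian decay, while
$|\log\rho_t(w)|\le C(1+|w|^2)$, uniformly in $t$. We may thus differentiate $H$ and
integrate by parts:
\[
H'(t)=\EE_B\big\langle\EE_B[\dot y(t)\mid W_t],\EE_B[\eta\mid W_t]\big\rangle
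=\EE_B\jb{\dot y(t),\wt\eta}.
\]
Under $P_B$, the vector $\eta$ is still centered and independent of $(\xi,y)$. Hence
$\EE_B\jb{\dot{\wt y}(t),\wt\eta}=\EE_B\jb{\dot y(t),\eta}=0$, and the integral in
\eqref{ent} equals $H(\tau)-H(0)$.

Let $\phi_2$ be the density of $\xi+\eta$ under $P$, so that
$-\log\phi_2(w)=\frac14|w|^2+C_X$. Entropy is translation invariant and relative
entropy is non-negative. This gives
\[
H(\tau)\le\tfrac14\EE_B|W_\tau+d|^2+C_X .
\]
On the other hand, $\rho_0\le\phi_2/P(B)$, and so
\[
H(0)\ge\tfrac14\EE_B|W_0|^2+C_X-\log\frac1{P(B)} .
\]
We subtract these bounds and use $W_\tau=W_0+y(\tau)$ together with
$\EE_B\jb{\eta,y(\tau)+d}=0$. This yields \eqref{ent}.
\end{proof}

\section{The perturbed equation and the key proposition}\label{SEC:3}

Given a continuous function $z$, consider the equation for $V=(v,\dt v)$:
\begin{equation}\label{PNLW}
\dt^2v+(1-\Delta)v+G'(z+v)=0,\qquad V(0)=0 .
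\end{equation}
We shall often use the following consequence of \eqref{G1}:
\begin{equation}\label{G3}
G(a+b)\le e^{A|b|}G(a).
\end{equation}

\begin{lemma}[Local theory and stability]\label{LEM:LWP}
Let $z\in C([0,T]\times\T^2)$.

\noindent\textup{(i)} The equation \eqref{PNLW} has a unique maximal solution that is
continuous in time with values in $\HH$. It exists on $[0,T]$ unless $\|V(t)\|_\HH$
becomes unbounded.

\noindent\textup{(ii)} Let $V^{(1)},V^{(2)}$ be solutions on $[0,T]$ associated with
$z^{(1)},z^{(2)}$. If $\|z^{(j)}\|_{L^\infty_{t,x}}+\|V^{(j)}\|_{L^\infty_t\HH}\le R$
for $j=1,2$, then
\[
\|V^{(1)}-V^{(2)}\|_{L^\infty_t\HH}\le C(R,T)\|z^{(1)}-z^{(2)}\|_{L^\infty_{t,x}} .
\]

\noindent\textup{(iii)} If $V$ exists on $[0,T]$ and $z^{(k)}\to z$ uniformly, then
the associated solutions converge to $V$ in $C([0,T];\HH)$.
\end{lemma}

\begin{proof}
By Trudinger's inequality \cite{Tr}, $\int_{\T^2}e^{b|v|}\,dx\le C(b,R)$ for all
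$b>0$ when $\|v\|_{H^1}\le R$. In view of \eqref{G1} and \eqref{G3}, the norms
$\|G'(z+v)\|_{L^2}$ and $\|G''(z+v)\|_{L^4}$ are then bounded on bounded subsets of
$L^\infty\times H^1$. Since $H^1\subset L^4$, the map $(z,v)\mapsto G'(z+v)\in L^2$ is
Lipschitz on such sets. Now (i) follows by a contraction argument, and (ii) by
Gronwall's inequality. Finally, (iii) follows from (i), (ii), and a continuity
argument.
\end{proof}

Fix $M$. From here on, $u$ denotes the solution to \eqref{NLW} with data
$\Pi_{\le M}Z$. It is global, since the energy
$\frac12\|(u,\dt u)\|_\HH^2+\int G(u)\,dx$ is conserved. We write
\[
z=\sum_{N\le M}z_N,\qquad v=u-z,\qquad V=(v,\dt v),
\]
and
\begin{equation}\label{Y}
Y(t):=S(-t)V(t)=-\int_0^tS(-t')\big(0,G'(u(t'))\big)\,dt'.
\end{equation}
The quantity that we wish to control is
\[
\En(t)=\En_M(t):=\frac12\|V(t)\|_\HH^2+\int_{\T^2}G(u(t))\,dx .
\]
Inserting $(u,\dt u)=S(t)(\Pi_{\le M}Z+Y(t))$ in the conserved energy, we obtain
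\begin{equation}\label{id}
\En(t)=\En(0)-\sum_{N\le M}\jb{Y(t),Z_N}.
\end{equation}
By \eqref{Y}, the term $-\jb{Y(t),Z_N}$ is precisely the integral \eqref{pump}.

\begin{proposition}\label{PROP:key}
Let $N$ be large, $M\geq N$, and $1\le E\le N^2$. Then, outside a set of probability
$\les N^{-10}$, we have
\[
-\jb{Y(t),Z_N}\le N^{-\frac\eps2}E
\]
for every $t\in[0,N^\eps]$ such that $\sup_{[0,t]}\En\le E$.
\end{proposition}

The proof occupies the next two sections.

\section{Large values of the potential}\label{SEC:4}

Let $N$, $M$, and $E$ be as in Proposition \ref{PROP:key}. Set
\begin{equation}\label{par}
\ld=N^{s-1-3\eps},\qquad L=N^2\ld,\qquad t_i=\frac iN,\qquad X=\Pi_{\le8N}\HH .
\end{equation}
Fix $m$ with $t_m\le N^\eps$. We say that $\omega$ is \emph{admissible} if
$\omega\in\Omega_N$ and $\En\le E$ on $[0,t_m]$.

Let $\chi$ be a smooth function equal to $1$ on $(-\infty,1]$ and to $0$ on
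$[2,\infty)$. We decompose $G'=F^\flat+F^\sharp$, where $F^\flat=\chi(G/L)\,G'$. By
\eqref{G1},
\begin{equation}\label{F}
|F^\flat|+|(F^\flat)'|+|(F^\flat)''|\les\min(G,L),
\qquad |F^\sharp|\les G\,\mathbf 1_{\{G>L\}} .
\end{equation}
Accordingly, we write $Y=Y^\flat+Y^\sharp$ in \eqref{Y}. The aim of this section is to
show that there are few possibilities for $\Pi_{\le8N}Y^\sharp$. Divide $\T^2$ into
$N^2$ squares of side $2\pi/N$.

\begin{lemma}\label{LEM:sparse}
Let $\omega$ be admissible and $0\le i<m$. Then there is a family $\mathcal Q_i$ of
$O(E/\ld)$ squares such that
\[
\sum_{q\notin\mathcal Q_i}\int_q|F^\sharp(u(t))|\,dx\le N^{-50}
\qquad\text{for all }t\in[t_i,t_{i+1}].
\]
\end{lemma}

\begin{proof}
Given a square $q$ with center $x_q$ and $t\in[t_i,t_{i+1}]$, let $D(t)$ be the disc
with center $x_q$ and radius $\frac6N-(t-t_i)$. Each of these discs contains $q$. Set
\[
e(t)=\int_{D(t)}\big(|\dt v|^2+|\nabla v|^2+v^2\big)\,dx .
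\]
Let $\mu=\delta\ld$, where the constant $\delta\in(0,1]$ is chosen below. Note that
$\mu\le N^{-3\eps}$. We put $q$ in $\mathcal Q_i$ if
\[
e(t_i)+\int_{D(t_i)}G(u(t_i))\,dx>\mu .
\]
The discs $D(t_i)$ have bounded overlap, so $\#\mathcal Q_i\les E/\mu$. Fix
$q\notin\mathcal Q_i$.

\smallskip\noindent
$\bullet$ \textbf{Step 1:} Suppose that $e\le4\mu$ on $[t_i,\tau]$ for some
$\tau\le t_{i+1}$, and let $t\in[t_i,\tau]$. Let $\bar v(t)$ be the average of $v(t)$
over the fixed disc $D(t_{i+1})$. We use the scale invariant inequality
\[
\int_D\exp\bigg(\frac{c_0|f-f_D|}{\|\nabla f\|_{L^2(D)}}\bigg)dx\le C_0|D|,
\]
valid for any disc $D$ with absolute constants $c_0,C_0>0$, where $f_D$ is the
average of $f$ over $D$; see \cite[Theorem 7.21]{GT}. By Poincar\'e's inequality,
$\bar v(t)$ is within $O(\sqrt\mu)$ of the average over $D(t)$. Hence
\begin{equation}\label{JN}
\int_{D(t)}\exp\bigg(\frac{c_1|v(t)-\bar v(t)|}{\sqrt\mu}\bigg)dx\les N^{-2}
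\end{equation}
for an absolute constant $c_1>0$.

By the Cauchy-Schwarz inequality, $|\bar v'(t)|\les N\sqrt\mu$, and so
$|\bar v(t)-\bar v(t_i)|\les\sqrt\mu$. Set $a=\bar v(t_i)+z(t_i,x_q)$. For $N$ large,
it follows from \eqref{osc} that
\[
|u(t,x)-a|\le1+|v(t,x)-\bar v(t)|\qquad\text{on }D(t).
\]
By \eqref{JN}, we have $|v(t_i)-\bar v(t_i)|\le1$ on at least half of $D(t_i)$. On
this set, $G(a)\le e^{2A}G(u(t_i))$ by \eqref{G3}. Integrating over it, we get
$G(a)\les N^2\mu=\delta L$. Using \eqref{G3} once more, we obtain
\begin{equation}\label{ptw}
G(u(t,x))\le C_1\delta L\,e^{A|v(t,x)-\bar v(t)|}\qquad\text{on }D(t),
\end{equation}
where $C_1\geq1$ does not depend on $\delta$. We now fix $\delta=(C_1e^A)^{-1}$.

\smallskip\noindent
$\bullet$ \textbf{Step 2:} Since $\mu\to0$ as $N\to\infty$, \eqref{JN} and
\eqref{ptw} give $\|G'(u(t))\|_{L^2(D(t))}\les LN^{-1}$. The local energy inequality
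for the linear Klein-Gordon equation then yields
\[
\sqrt{e(\tau)}\le\sqrt{e(t_i)}+\int_{t_i}^\tau\|G'(u(t))\|_{L^2(D(t))}\,dt
\le\sqrt\mu+C\ld\le\tfrac32\sqrt\mu
\]
for $N$ large. By continuity, $e\le4\mu$ on the whole interval $[t_i,t_{i+1}]$. Thus
\eqref{JN} and \eqref{ptw} hold on this interval.

\smallskip\noindent
$\bullet$ \textbf{Step 3:} By \eqref{ptw} and the choice of $\delta$, the inequality
$G(u)>L$ on $q$ implies $|v-\bar v|>1$. Therefore, by \eqref{F} and \eqref{JN},
\[
\int_q|F^\sharp(u(t))|\,dx\les L\int_{q\cap\{|v-\bar v|>1\}}e^{A|v-\bar v|}\,dx
\les LN^{-2}\exp\Big(-\frac{c_1}{2\sqrt\mu}\Big).
\]
As $\mu\le N^{-3\eps}$, summing over the $N^2$ squares proves the lemma.
\end{proof}

\begin{lemma}\label{LEM:net}
There is a deterministic finite set $\DD\subset X^{m+1}$ with
\[
\log\#\DD\les EN^{2-s+5\eps}
\]
such that, for every admissible $\omega$, some $(d_0,\dots,d_m)\in\DD$ satisfies
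\begin{equation}\label{net}
\max_{0\le i\le m}\|\Pi_{\le8N}Y^\sharp(t_i)-d_i\|_\HH\le N^{-10}.
\end{equation}
\end{lemma}

\begin{proof}
Define $\Phi(t,x)=\sum_{|n|\le8N}e_n(x)\,S(-t)\mathbf e_{n,1}\in X$. Then
\begin{equation}\label{Phi}
\Pi_{\le8N}Y^\sharp(t_i)=-\int_0^{t_i}\!\int_{\T^2}F^\sharp(u(t,x))\,\Phi(t,x)\,dx\,dt .
\end{equation}
By orthogonality, $\|\partial_{t,x}^\alpha\Phi\|_\HH\les N(9N)^{|\alpha|}$, uniformly in
$\alpha$.

Call $[t_j,t_{j+1}]\times q$, $j<m$, a \emph{cell}, and call it \emph{marked} if
$q\in\mathcal Q_j$. There are at most $N^4$ cells. By Lemma \ref{LEM:sparse}, at most
\[
J:=\big\lceil CN^{1+\eps}E/\ld\big\rceil\les EN^{2-s+4\eps}
\]
of them are marked, and the unmarked ones contribute $O(N^{-48})$ to \eqref{Phi}.

Let $k=\lceil\log N\rceil$. On a marked cell with center $(t_*,x_*)$, we replace $\Phi$
by its Taylor polynomial of degree $k-1$ at the center. The remainder is
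$O(NC^k/k!)$, which is at most $N^{-20}$ for $N$ large. Since
$\int_0^{t_m}\!\int|F^\sharp(u)|\les N^\eps E$, the total error in \eqref{Phi} is
$O(N^{-17})$. The contribution of the cell now takes the form
\[
\sum_{|\alpha|<k}\nu_\alpha\,
\frac{\partial_{t,x}^\alpha\Phi(t_*,x_*)}{N^{|\alpha|}\,\alpha!},
\qquad
\nu_\alpha=-\iint_{\rm cell}F^\sharp(u)\,\big(N(t-t_*),N(x-x_*)\big)^\alpha\,dx\,dt .
\]
There are at most $k^3$ terms. The vectors in this sum are deterministic and have norm
$O(N)$, and $|\nu_\alpha|\les\pi^kE/N\les N^3$. We round each $\nu_\alpha$ to a multiple
of $N^{-20}$, at a total cost of $O(N^4k^3N^{-19})$. Let $d_i$ be the sum of the rounded
contributions of the marked cells with $j<i$. Then \eqref{net} holds for $N$ large.

The sequence $(d_i)$ is determined by a list of at most $J$ cells and, for each of them,
at most $k^3$ multiples of $N^{-20}$ in $[-N^4,N^4]$. Let $\DD$ consist of all sequences
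arising from such lists. Then $\log\#\DD\les J(\log N)^4\les EN^{2-s+5\eps}$.
\end{proof}

\section{Proof of Proposition \ref{PROP:key}}\label{SEC:5}

We keep the notation of Section \ref{SEC:4}. We first compare two solutions whose low
frequencies are close. A tilde marks the quantities associated with the second one.

\begin{lemma}\label{LEM:diff}
Let $\omega$ and $\wt\omega$ be admissible. Suppose that $Z_{N'}=\wt Z_{N'}$ for all
$N'\neq N$, and that both satisfy \eqref{net} with the same sequence $(d_i)$. Let
$0\le t<t_m$, and suppose that
\begin{equation}\label{close}
\big\|\big[S(t)\Pi_{\le8N}\big(Y^\flat(t)-\wt Y^\flat(t)\big)\big]_0\big\|_{L^\infty}
\les\ld .
\end{equation}
Then, for every $\psi$ with Fourier support in $\{|n|\le N\}$, we have
\begin{equation}\label{diff}
\bigg|\int_{\T^2}\big(F^\flat(u(t))-F^\flat(\wt u(t))\big)\psi\,dx\bigg|
\les\ld E\,\|\psi\|_{L^\infty}.
\end{equation}
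\end{lemma}

\begin{proof}
We normalize $\|\psi\|_{L^\infty}=1$ and suppress $t$. Write
$F^\flat(u)-F^\flat(\wt u)=\Theta w$, where
\[
w=u-\wt u,\qquad\Theta=\int_0^1(F^\flat)'\big(\theta u+(1-\theta)\wt u\big)\,d\theta .
\]
By \eqref{F} and \eqref{G2},
\begin{equation}\label{Th}
\|\Theta\|_{L^\infty}\les L\qquad\text{and}\qquad\|\Theta\|_{L^1}\les E .
\end{equation}

Let $Q$ be the Fourier multiplier with symbol $\chi(|n|/4N)$. It is bounded on $L^1$ and
$L^\infty$, uniformly in $N$. Choose $i$ with $t_i\le t<t_{i+1}$. Then
\[
Qv=Q\big[S(t)\Pi_{\le8N}Y^\flat(t)\big]_0+Q\big[S(t)\Pi_{\le8N}Y^\sharp(t_i)\big]_0+r,
\]
where
\[
r=-\int_{t_i}^t\frac{\sin((t-t')\jb\nabla)}{\jb\nabla}\,QF^\sharp(u(t'))\,dt' .
\]
We decompose $w=w_1+w_2+w_3$, with $w_2=r-\wt r$ and $w_3=(1-Q)(v-\wt v)$.

\smallskip\noindent
\textbf{Case (1):} the term $w_1$.

This term is the sum of $z_N-\wt z_N$ and the differences of the first two terms in
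$Qv$ and $Q\wt v$. We bound these three pieces by \eqref{zN}, \eqref{close}, and
\eqref{net}, respectively. For the last one, we use
$\|[f]_0\|_{L^\infty}\les N\|f\|_\HH$ on $X$. This gives
\[
\|w_1\|_{L^\infty}\les N^{2\eps-s}+\ld+N^{-9}\les\ld .
\]
Here, $N^{2\eps-s}\le\ld$ because $2s-1>3s-2=10\eps$. By \eqref{Th}, the contribution
to \eqref{diff} is $O(\ld E)$.

\smallskip\noindent
\textbf{Case (2):} the term $w_2$.

Expand $\sin(\sigma\jb\nabla)/\jb\nabla$ as a power series in $1-\Delta$. By Bernstein's
inequality,
\[
\Big\|\frac{\sin(\sigma\jb\nabla)}{\jb\nabla}Qf\Big\|_{L^1}\les\sigma\|f\|_{L^1}
\qquad\text{for }0\le\sigma\le N^{-1}.
\]
Hence $\|w_2\|_{L^1}\les N^{-2}E$. By \eqref{Th}, the contribution is
$O(LN^{-2}E)=O(\ld E)$.

\smallskip\noindent
\textbf{Case (3):} the term $w_3$.

The function $w_3$ has frequencies $|n|\geq4N$, and $\|w_3\|_{L^2}\les N^{-1}\sqrt E$.
Thus $\psi w_3$ has frequencies $|n|\geq3N$, and only this part of $\Theta$ contributes.
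For such $n$, the average of $|e^{in\cdot h}-1|^2$ over $|h|\le N^{-1}$ is bounded below.
With $\delta_hf=f(\cdot+h)-f$, Plancherel's theorem gives
\begin{equation}\label{c3}
\bigg|\int_{\T^2}\Theta\,w_3\,\psi\,dx\bigg|
\les N^{-1}\sqrt E\sup_{|h|\le N^{-1}}\|\delta_h\Theta\|_{L^2}.
\end{equation}
By the mean value theorem, \eqref{F}, and \eqref{G2}, we have
$|\delta_h\Theta|\les\Gamma\,(|\delta_hu|+|\delta_h\wt u|)$, where
\[
\Gamma=\min\big\{L,\ G(u)+G(\wt u)+G(u(\cdot+h))+G(\wt u(\cdot+h))\big\}.
\]
Note that $\|\Gamma\|_{L^\infty}\le L$ and $\|\Gamma\|_{L^2}\les\sqrt{LE}$. Moreover,
$\|\delta_hv\|_{L^2}\les N^{-1}\sqrt E$, and $\|\delta_hz\|_{L^\infty}\les N^{2\eps-s}$ by
\eqref{osc}. The same bounds hold for $\wt v$ and $\wt z$. Since $L\le N^2$, the
right-hand side of \eqref{c3} is
\[
\les\big(LN^{-2}+\sqrt L\,N^{-1}N^{2\eps-s}\big)E\les\ld E .
\]

The three cases together prove \eqref{diff}.
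\end{proof}

\begin{proof}[Proof of Proposition \ref{PROP:key}]
Let $\xi$ and $\kappa\sim N^{-s}$ be as in Lemma \ref{LEM:dom}. We call $f\in X$
\emph{tame} if
\[
\sum_{N'\le8N}|\Pi_{N'}f|_{N',N^\eps}\le N^\eps .
\]
By Lemma \ref{LEM:Str} with $q$ large, a standard Gaussian vector in $X$ is tame with
probability at least $1-N^{-100}$ when $N$ is large. By Markov's inequality, the event
\[
\Omega_N'=\big\{P(\xi\text{ is not tame}\mid Z)\le N^{-50}\big\}
\]
has probability at least $1-N^{-50}$. It depends only on $Z_N$.

\smallskip\noindent
$\bullet$ \textbf{Step 1:} Reduction to a fixed time.

Suppose that $\omega\in\Omega_N\cap\Omega_N'$ and that the conclusion fails at some time
$t$. Choose $m$ with $t_m\le t<t_{m+1}$. By \eqref{Y} and \eqref{zN},
\[
|\jb{Y(t)-Y(t_m),Z_N}|\les N^{2\eps-s}E\le N^{-\eps}E .
\]
Hence, for $N$ large, $\omega$ belongs to
\[
\mathcal A_m=\big\{\omega\in\Omega_N':\ \omega\text{ is admissible and }
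-\jb{Y(t_m),Z_N}\ge\tfrac12N^{-\frac\eps2}E\big\}.
\]
There are at most $N^2$ values of $m$. In view of \eqref{ON}, it suffices to prove that
$P(\mathcal A_m)\le e^{-N}$ for each of them.

\smallskip\noindent
$\bullet$ \textbf{Step 2:} Conditioning.

By Fubini's theorem, we may freeze the blocks $Z_{N'}$, $N'\neq N$, and prove the bound
for each choice of their values. This does not change the law of $(Z_N,\xi)$. Assume, for
a contradiction, that $P(\mathcal A_m)>e^{-N}$. By Lemma \ref{LEM:net} and the pigeonhole
principle, there is a sequence $(d_i)\in\DD$ such that the event
\[
B=\mathcal A_m\cap\{\eqref{net}\text{ holds with }(d_i)\}
\]
satisfies
\begin{equation}\label{PB}
\log\frac1{P(B)}\le N+\log\#\DD\les EN^{2-s+5\eps}.
\end{equation}
The event $B$ depends only on $Z_N$. Since $B\subset\Omega_N'$, the vector $\xi$ is tame
with $P_B$-probability at least $1-N^{-50}$.

\smallskip\noindent
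$\bullet$ \textbf{Step 3:} The observation.

Let $\beta=N^{-\eps}$ and $\Pi^\perp=\Pi_{\le8N}-\Pi_N$. Define the invertible symmetric
operator
\[
\Lambda=\frac\beta\kappa\big(\Pi_N+\ld\,\Pi^\perp\big)\qquad\text{on }X .
\]
It commutes with $S(t)$. We apply Lemma \ref{LEM:ent} with
\[
\tau=t_m,\qquad y(t)=\Lambda\Pi_{\le8N}Y^\flat(t),\qquad d=\Lambda d_m .
\]
The path $y$ is $C^1$, and $|\dot y|\les\beta\kappa^{-1}L$ by \eqref{F}. Set
$Y_*=\Pi_{\le8N}Y^\flat(t_m)+d_m$, so that $y(\tau)+d=\Lambda Y_*$. On $B$, we have
$\|Y_*-\Pi_{\le8N}Y(t_m)\|_\HH\le N^{-10}$ by \eqref{net}. In particular,
\begin{equation}\label{sq}
|\Lambda Y_*|^2\les\beta^2\kappa^{-2}E .
\end{equation}
Both $B$ and $Y_*$ are determined by $Z_N$. Hence Lemma \ref{LEM:dom} and \eqref{zN} give
\begin{equation}\label{lin}
\EE_B\jb{\xi,\Lambda Y_*}=\frac{\beta}{\kappa^2}\,\EE_B\jb{Z_N,Y_*}
=\frac{\beta}{\kappa^2}\Big(\EE_B\jb{Z_N,Y(t_m)}+O(N^{-9})\Big).
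\end{equation}

\smallskip\noindent
$\bullet$ \textbf{Step 4:} The rate of change of the entropy.

Fix $t<t_m$. Let $(\wt Z_N,\wt\xi,\wt\eta)$ be a conditionally independent copy of
$(Z_N,\xi,\eta)$ given $W_t$, under $P_B$. Let $\wt u$ be the corresponding solution.
Both samples lie in $B$, and they have the same value of $W_t$. Therefore
\begin{equation}\label{rep}
\Pi_{\le8N}\big(Y^\flat(t)-\wt Y^\flat(t)\big)
=\Lambda^{-1}\big(\wt\xi+\wt\eta-\xi-\eta\big).
\end{equation}
Furthermore, by \eqref{Y},
\begin{equation}\label{flux}
\big\langle\dot y(t)-\dot{\wt y}(t),\wt\eta\big\rangle
=-\frac\beta\kappa\int_{\T^2}\big(F^\flat(u(t))-F^\flat(\wt u(t))\big)
\big(\psi+\ld\psi^\perp\big)\,dx,
\end{equation}
where $\psi=[S(t)\Pi_N\wt\eta]_1$ and $\psi^\perp=[S(t)\Pi^\perp\wt\eta]_1$.

Suppose first that $\xi$, $\eta$, $\wt\xi$, and $\wt\eta$ are all tame. Then
$\|\psi\|_{L^\infty}+\|\psi^\perp\|_{L^\infty}\les N^{1+\eps}$. By \eqref{rep}, the
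left-hand side of \eqref{close} is
\[
\les\frac{\kappa N^\eps}{\beta\ld}\sim N^{1-2s+5\eps}=N^{-2\eps}\ld,
\]
where we used \eqref{eps}. Thus Lemma \ref{LEM:diff} applies to the term with $\psi$ in
\eqref{flux}. For the term with $\ld\psi^\perp$, we simply use
$\|F^\flat(u)\|_{L^1}+\|F^\flat(\wt u)\|_{L^1}\les E$. In this case, \eqref{flux} is
therefore $O(\beta\kappa^{-1}\ld N^{1+\eps}E)$.

The complementary event has probability $O(N^{-50})$, since each copy has the same law as
the original sample. On it, we bound \eqref{flux} by $C\beta\kappa^{-1}L|\wt\eta|$. As
$\EE_B|\wt\eta|^2=\dim X\les N^2$, the Cauchy-Schwarz inequality shows that this event
contributes $O(\beta\kappa^{-1}N^{-22})$. Altogether,
\begin{equation}\label{rate}
\int_0^{t_m}\Big|\EE_B\big\langle\dot y(t)-\dot{\wt y}(t),\wt\eta\big\rangle\Big|\,dt
\les\frac\beta\kappa\,\ld N^{1+2\eps}E .
\end{equation}

\smallskip\noindent
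$\bullet$ \textbf{Step 5:} Conclusion.

We insert \eqref{PB}, \eqref{sq}, \eqref{lin}, and \eqref{rate} in \eqref{ent}, and
multiply by $\kappa^2/\beta$. This gives
\begin{align*}
-\EE_B\jb{Y(t_m),Z_N}
&\le C\Big(\beta+\frac{\kappa^2}{\beta}N^{2-s+5\eps}+\kappa\ld N^{1+2\eps}\Big)E+CN^{-9}\\
&\le C'\big(N^{-\eps}+N^{2-3s+6\eps}+N^{-\eps}\big)E .
\end{align*}
By \eqref{eps}, we have $2-3s+6\eps=-4\eps$. The right-hand side is thus
$O(N^{-\eps}E)$. Since $B\subset\mathcal A_m$, the left-hand side is at least
$\frac12N^{-\frac\eps2}E$. This is a contradiction for $N$ large, and the proposition
follows.
\end{proof}

\section{Proof of Theorem \ref{THM}}\label{SEC:6}

We first turn Proposition \ref{PROP:key} into an energy bound that is uniform in the
truncation.

\begin{proposition}[Probabilistic energy bound]\label{PROP:energy}
For all large $N_0$ and all $M$, we have
\[
P\Big(\sup_{0\le t\le N_0^\eps}\En_M(t)>N_0^2\Big)\les N_0^{-1}.
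\]
\end{proposition}

\begin{proof}
Set $E=N_0^2$. By \eqref{subG} and \eqref{env}, $z(0,x)$ is subgaussian, uniformly in $x$
and $M$. Hence \eqref{G3} gives
\[
\EE\,\En(0)\le G(0)\int_{\T^2}\EE\,e^{A|z(0,x)|}\,dx\les1 .
\]
We also have $\EE\|\Pi_{\le N_0}Z\|_\HH^2\les N_0^{2-2s}$. Therefore, outside a set of
probability $\les N_0^{-1}$,
\[
\En(0)\le\tfrac14E,\qquad\|\Pi_{\le N_0}Z\|_\HH\le\tfrac1{10}\sqrt E,
\]
and the conclusion of Proposition \ref{PROP:key} holds with this $E$ for all
$N_0<N\le M$.

Suppose that, for such an $\omega$, the continuous function $\En$ reaches the value $E$
for the first time at $\tau\le N_0^\eps$. Then $\|Y(\tau)\|_\HH\le\sqrt{2E}$, and
\eqref{id} yields
\[
E=\En(\tau)\le\frac14E+\frac{\sqrt2}{10}E+\sum_{N>N_0}N^{-\frac\eps2}E<E
\]
for $N_0$ large. This is impossible, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM}]
Let $\Sigma_{N_0}$ be the event that $\sup_{[0,N_0^\eps]}\En_M\le N_0^2$ for infinitely
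many $M$. By Proposition \ref{PROP:energy} and Fatou's lemma,
$P(\Sigma_{N_0}^c)\les N_0^{-1}$. The Borel-Cantelli lemma then provides a set $\Sigma$
of full probability on which $\omega\in\Sigma_{N_0}$ for all $N_0\geq N_*(\omega)$. By
\eqref{ON}, we may also assume that, on $\Sigma$, the series $\sum_Nz_N$ converges to
$[S(t)Z]_0$ uniformly on bounded time intervals.

Fix $\omega\in\Sigma$ and $N_0\geq N_*(\omega)$. Let $V_M$ be the nonlinear part of the
solution with data $\Pi_{\le M}Z$. Along a subsequence, we have
$\|V_M(t)\|_\HH\le\sqrt2N_0$ on $[0,N_0^\eps]$. By Lemma \ref{LEM:LWP} (ii), this
subsequence is Cauchy in $C([0,N_0^\eps];\HH)$. Its limit $V$ solves \eqref{PNLW} with
$z=[S(t)Z]_0$ and obeys the same bound.

By Lemma \ref{LEM:LWP} (i), the solutions obtained for different values of $N_0$ agree.
They define the unique global solution in the stated class. Part (i) of the theorem now
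follows from Lemma \ref{LEM:LWP} (iii). For part (ii), given $t\geq0$, we take the
smallest dyadic $N_0\geq\max(N_*(\omega),t^{1/\eps})$. This gives
$\|V(t)\|_\HH\le C(\omega)\jb t^{1/\eps}$, and $\frac1\eps=\frac{10}{3s-2}$.
\end{proof}

\end{document}
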